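# A short proof of the classification of eight-dimensional nilpotent complex symplectic Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazzoni, Freibert, Latorre and Meinke proved that every nilpotent complex symplectic Lie algebra of real dimension eight is an oxidation of a four-dimensional one, and listed the oxidation data. Their proof relies on a classification of strongly non-nilpotent complex structures, and they asked whether this can be avoided. We give a proof that uses no classification result. One page of linear algebra produces a complete flag of complex ideals. The equations $d\Omega=0$ and $d^2=0$ then give a single normal form with four quadratic relations, from which the original lists follow.

## 1. Introduction

A *complex structure* on a real Lie algebra $\mathfrak g$ is a linear map $J$ with $J^2=-1$ and

$$[Jx,Jy]=[x,y]+J[Jx,y]+J[x,Jy].\tag{1}$$

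We regard $\mathfrak g$ as a complex vector space through $J$. The words *line*, *plane* and *rank* always refer to this complex structure. The bracket is only real bilinear.

A *complex symplectic form* is a nondegenerate, skew, complex bilinear form $\Omega$ on $\mathfrak g$ that is closed:

$$\Omega([x,y],z)+\Omega([y,z],x)+\Omega([z,x],y)=0.\tag{2}$$

We write $\omega=\operatorname{Re}\Omega$ and take orthogonal complements with respect to $\Omega$. By (2),

$$\Omega([\mathfrak g,\mathfrak g],z)=0\quad\text{for every central }z.\tag{3}$$

So if $L$ is a central line, then $L^\perp$ contains $L$ and $[\mathfrak g,\mathfrak g]$, and $L^\perp/L$ is again a complex symplectic Lie algebra. One says that $\mathfrak g$ is an *oxidation* of $L^\perp/L$.

A complex structure on a nilpotent Lie algebra is *nilpotent* if there is a central series of complex subspaces. It is *strongly non-nilpotent* if there is no central line.

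### Previous results

Bazzoni, Freibert, Latorre and Meinke [2] introduced complex symplectic oxidation, following the real construction in [1]. Their main theorem concerns nilpotent complex symplectic Lie algebras of real dimension eight, and has two parts.

1. The complex structure is never strongly non-nilpotent. The algebra is an oxidation of $\mathbb R^4$ or of $\mathfrak h_3\oplus\mathbb R$ [2, 5.7, 5.11, 5.12].
2. The oxidation data form ten explicit families [2, 5.14, 5.17]. The possible nilpotency steps are $1,2,3,4$ [2, 5.18].

For the first part they use the structure theorem of Latorre, Ugarte and Villacampa [4] on strongly non-nilpotent complex structures in dimension eight. It gives three families with up to fourteen parameters, which are then excluded case by case. For the second part they use the four-dimensional classification and a separate matrix analysis for each of the two algebras.

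Latorre and Ugarte [3] later classified the remaining non-nilpotent complex structures in dimension eight. They used this to show that no non-nilpotent one admits a complex symplectic form. I know of no earlier proof that avoids these classifications.

### Results

**Theorem A.** *Let $(\mathfrak g,J,\Omega)$ be a nilpotent complex symplectic Lie algebra of real dimension eight.*

*(a) There is a central line. Thus $\mathfrak g$ is an oxidation of a four-dimensional nilpotent complex symplectic Lie algebra.*

*(b) For every central line $L$ there is a plane $W$ such that $0\subset L\subset W\subset L^\perp\subset\mathfrak g$ is a central series. Thus $J$ is nilpotent and $\mathfrak g$ has step at most four.*

We use the convention $d\varphi(x,y)=-\varphi([x,y])$ and abbreviations such as $\varphi^{1\bar2}=\varphi^1\wedge\bar\varphi^2$.

**Theorem B.** *The nilpotent complex symplectic Lie algebras of real dimension eight are exactly those given by a basis $\varphi^1,\dots,\varphi^4$ of $(1,0)$-forms with $\Omega=\varphi^{14}+\varphi^{23}$ and*

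$$\begin{aligned}
d\varphi^1&=0,\\
d\varphi^2&=n\,\varphi^{1\bar1},\\
d\varphi^3&=\kappa\,\varphi^{12}+\lambda\,\varphi^{2\bar1}+\mu\,\varphi^{1\bar2}+u\,\varphi^{1\bar1}+h\,\varphi^{2\bar2},\\
d\varphi^4&=u\,\varphi^{2\bar1}-n\,\varphi^{3\bar1}+\mu\,\varphi^{2\bar2}+\varphi^1\wedge(r\bar\varphi^1+\theta),
\end{aligned}\tag{4}$$

*where $\theta=p\varphi^2+s\bar\varphi^2+q\varphi^3+t\bar\varphi^3$ and the complex coefficients satisfy*

$$hn=0,\qquad hq=\bar h t,\qquad 2\mu n=\bar\kappa t,\qquad \kappa n+\mu\bar n+\lambda q=\bar\mu t.\tag{5}$$

*Each of the nilpotency steps $1,2,3,4$ occurs.*

As in [2], classification means an exhaustive parametrization. Different parameters may give isomorphic algebras.

**What is new.** The conclusions of Theorem A are known from [2, 3]. Its proof is new, and it answers the first question of [2, Remark 5.13]. The normal form (4)–(5) replaces both matrix analyses of [2] by one short computation.

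Sections 2 and 3 contain the whole proof of Theorems A and B. Section 4 translates the result into the language of [2]: it proves the oxidation criterion in every dimension and recovers all ten families. No result of [1–4] is used.

## 2. Proof of Theorem A

We use two elementary facts. Every nonzero ideal of a nilpotent Lie algebra contains a nonzero central element. A nonzero nilpotent endomorphism of a plane has image equal to its kernel.

The following lemma is a standard observation; compare [5, Lemma 3.5].

**Lemma 1.** *Let $\mathfrak n$ be a nilpotent Lie algebra with a complex structure.*

*(i) Let $z\ne0$ be central and put $D=\operatorname{ad}_{Jz}$. Then $D$ is complex linear and nilpotent. Its image lies in an ideal that does not contain $Jz$. In particular, $z\in\ker D\setminus\operatorname{im}D$.*

*(ii) A line that is an ideal is central.*

*Proof.* (i) Putting $x=z$ in (1) gives $DJ=JD$. Nilpotency and $Dz=0$ are clear. The first term of the lower central series that does not contain $Jz$ contains $[Jz,\mathfrak n]=\operatorname{im}D$. So the complex subspace $\operatorname{im}D$ contains neither $Jz$ nor $z$.

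(ii) Choose a central $z\ne0$ in the line. By (i), the image of $\operatorname{ad}_{Jz}$ is a proper complex subspace of the line, hence zero. ∎

### Proof of (a)

Choose a central $z\neq0$ and put $D=\operatorname{ad}_{Jz}$. If $D=0$, then $\mathbb Cz$ is a central line. Suppose $D\ne0$. We show that $L=\operatorname{im}D$ is a central line.

By (3) and complex bilinearity, $Jz$ is orthogonal to $[\mathfrak g,\mathfrak g]$. So (2) gives

$$\Omega(Dx,y)+\Omega(x,Dy)=0.$$

Hence $K=\ker D$ equals $L^\perp$. By Lemma 1(i), $z$ lies in $K$ but not in $L=K^\perp$. Therefore $K$ contains a nondegenerate plane $P$. We have $\mathfrak g=P\oplus P^\perp$, where $D$ vanishes on $P$ and restricts to a nonzero nilpotent endomorphism of the plane $P^\perp$. So $L$ is a line contained in $K$.

Since $D$ is a derivation, $K$ is a subalgebra and

$$[k,Dx]=D[k,x]\qquad(k\in K,\ x\in\mathfrak g).$$

Thus $L$ is an ideal of $K$. Lemma 1(ii), applied to $K$, gives $[K,L]=0$. The same identity now gives $[K,\mathfrak g]\subset K$. For $x\in\mathfrak g$, $y\in L$ and $k\in K$ we obtain

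$$\Omega([x,y],k)=-\Omega([y,k],x)-\Omega([k,x],y)=0.$$

So $[\mathfrak g,L]\subset K^\perp=L$. By Lemma 1(ii), $L$ is central. ∎

### Proof of (b)

Let $L$ be any central line and put $H=L^\perp\supset[\mathfrak g,\mathfrak g]$. It suffices to find a plane $W$ with $L\subset W\subset H$ that is an ideal. Lemma 1(ii), applied to $\mathfrak g/L$ and $\mathfrak g/W$, then shows that the flag is a central series.

Choose $w\in H\setminus L$ that is central modulo $L$. Put $E=\operatorname{ad}_{Jw}$, and let $E'$ be the induced map on $\mathfrak g/L$. Lemma 1(i) applies to $E'$. If $E'=0$, take $W=L+\mathbb Cw$. Suppose $E'\ne0$. We show that $W=L+\operatorname{im}E$ works.

The class of $w$ lies in $\ker E'\setminus\operatorname{im}E'$, so the nilpotent map $E'$ vanishes on the invariant plane $H/L$. Hence $E'$ has rank one, and $W$ is a plane between $L$ and $L^\perp$. In particular $W=W^\perp$.

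We have $E\mathfrak g\subset H$, $EH\subset L$ and $EL=0$. So $E^2$ has central image and kills $[\mathfrak g,\mathfrak g]$. The Leibniz rule gives

$$2[Ex,Ey]=E^2[x,y]-[E^2x,y]-[x,E^2y]=0.$$

Thus $W$ is abelian.

Fix $x\in\mathfrak g$. By (2), the form $(a,b)\mapsto\Omega([x,a],b)$ is symmetric on $W$. It is complex linear in $b$, hence also in $a$. Since $W=W^\perp$, this means that

$$W\to H/W,\qquad a\mapsto[x,a]+W$$

is complex linear. Its target is a line, so if it were nonzero we would have $H=W+[x,W]$. Every ideal containing $W$ would then contain $Jw$, contrary to Lemma 1(i) for $\mathfrak g/L$. Hence $[x,W]\subset W$. ∎

## 3. Proof of Theorem B

Take a flag as in Theorem A. Choose $z_1\notin L^\perp$, and $z_4\in L$ with $\Omega(z_1,z_4)=1$. The plane $\{z_1,z_4\}^\perp$ is a complement of $L$ in $L^\perp$. It has a basis $z_2,z_3$ with $z_3\in W$ and $\Omega(z_2,z_3)=1$. For any such choice, the dual basis of complex linear forms satisfies $\Omega=\varphi^{14}+\varphi^{23}$.

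Since the flag is a central series, $d\varphi^k$ involves only the forms $\varphi^j,\bar\varphi^j$ with $j<k$. By (1), it has no $(0,2)$-part. This gives the first three equations of (4). From them,

$$d\Omega=\varphi^1\wedge\big(u\,\varphi^{2\bar1}-n\,\varphi^{3\bar1}+\mu\,\varphi^{2\bar2}-d\varphi^4\big).$$

So $d\Omega=0$ is equivalent to the fourth equation.

It remains to impose the Jacobi identity $d^2=0$. The forms $\varphi^{1\bar1},\varphi^{12},\varphi^{1\bar2},\varphi^{2\bar1}$ are closed, and

$$d\varphi^{2\bar2}=\bar n\,\varphi^{1\bar12}+n\,\varphi^{1\bar1\bar2}.$$

Hence $d^2\varphi^1=d^2\varphi^2=0$, $d^2\varphi^3=h\,d\varphi^{2\bar2}$, and

$$\begin{aligned}
d^2\varphi^4&=-n\,d\varphi^3\wedge\bar\varphi^1+\mu\,d\varphi^{2\bar2}-\varphi^1\wedge(q\,d\varphi^3+t\,d\bar\varphi^3)\\
&=(\kappa n+\mu\bar n+\lambda q-\bar\mu t)\,\varphi^{1\bar12}+(2\mu n-\bar\kappa t)\,\varphi^{1\bar1\bar2}\\
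&\qquad+(\bar ht-hq)\,\varphi^{12\bar2}-hn\,\varphi^{\bar12\bar2}.
\end{aligned}$$

So $d^2=0$ is equivalent to (5).

Conversely, (4) and (5) define a real Lie algebra on which $\Omega$ is closed. It is nilpotent because the equations are triangular. Condition (1) holds because they have no $(0,2)$-terms.

Finally, let all unmentioned coefficients be zero. The zero solution of (5) has step one. The solutions $n=1$, $\;n=p=1$ and $n=\lambda=1$ have steps two, three and four respectively. ∎

## 4. Translation into oxidation data

### 4.1 The oxidation criterion

Here the dimension is arbitrary and nilpotency is not assumed. Given a central line $L$, choose a line $V\not\subset L^\perp$ and identify $\mathfrak g_0=L^\perp/L$ with $(V\oplus L)^\perp$. Then $\mathfrak g=V\oplus\mathfrak g_0\oplus L$, and $\omega$ identifies $L$ with the real dual of $V$.

Fix $0\ne v_1\in V$ and put $v_2=Jv_1$. For $X,Y\in\mathfrak g_0$ the brackets have the form

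$$[v_1,v_2]=\nu+\tau,\quad [v_j,X]=f_jX+g_j(X),\quad [X,Y]=[X,Y]_0+\rho(X,Y).\tag{6}$$

In each case the first term lies in $\mathfrak g_0$ and the second in $L$. Put

$$g_{jk}=\omega(g_j(\cdot),v_k),\qquad \rho_k=\omega(\rho(\cdot,\cdot),v_k),\qquad S_{jk}=\tfrac12(g_{jk}+g_{kj}).$$

For an endomorphism $F$ and a two-form $\sigma$, write $F.\sigma=\sigma(F\cdot,\cdot)+\sigma(\cdot,F\cdot)$.

**Proposition 2** (the criterion of [2, 4.6]). *Let $(\mathfrak g_0,J,\Omega_0)$ be a complex symplectic Lie algebra, with $\omega_0=\operatorname{Re}\Omega_0$. The formulas (6), with $L$ central, make $V\oplus\mathfrak g_0\oplus L$ a complex symplectic Lie algebra if and only if*

$$\rho_j=-f_j.\omega_0,\qquad (f_2-Jf_1).\Omega_0=0,\qquad \Omega_0(\nu,\cdot)=g_{12}-g_{21}+i(g_{11}+g_{22})\tag{7}$$

*and*

$$\begin{gathered}
f_j\in\operatorname{Der}\mathfrak g_0,\qquad dg_{jk}=-f_j.\rho_k,\\
[f_1,f_2]=\operatorname{ad}_\nu,\qquad g_{1k}\circ f_2-g_{2k}\circ f_1=\rho_k(\nu,\cdot).
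\end{gathered}\tag{8}$$

*Proof.* We have $\Omega(\cdot,v_2)=i\Omega(\cdot,v_1)$ and $\Omega(\cdot,v_1)=\omega(\cdot,v_1)-i\omega(\cdot,v_2)$. On the triples $(v_j,X,Y)$, condition (2) therefore reads

$$f_1.\Omega_0=-(\rho_1-i\rho_2),\qquad f_2.\Omega_0=-i(\rho_1-i\rho_2).$$

These are equivalent to the first two conditions in (7). On $(v_1,v_2,X)$, condition (2) is the third. It holds automatically on triples in $\mathfrak g_0$ and on triples containing an element of $L$.

The two rows of (8) are the components of the Jacobi identity on $(v_j,X,Y)$ and $(v_1,v_2,X)$. On triples in $\mathfrak g_0$ the Jacobi identity says $d\rho_k=0$. This holds because $\rho_k=-f_k.\omega_0$ and $f_k$ is a derivation.

Finally, (1) is automatic. The kernel of the closed form $\Omega$ on $\mathfrak g\otimes_{\mathbb R}\mathbb C$ is a subalgebra, and this kernel is $\mathfrak g^{0,1}$. ∎

By (7), the triple $(f,S,\tau)$ determines the bracket. These triples are the *oxidation data* of [2]. We view $f$ and $S$ as real linear and bilinear maps on $V$, with $f(v_j)=f_j$ and $S(v_j,v_k)=S_{jk}$.

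If $\mathfrak g_0$ is nilpotent, then $\mathfrak g$ is nilpotent exactly when every $f(v)$ is. This follows from Engel's theorem, since $f(v)+\operatorname{ad}_X$ and $f(v)$ induce the same maps on the lower central quotients of $\mathfrak g_0$. In this case the data are called *nilpotent*.

### 4.2 The ten families

Let $\mathfrak g_0$ have real basis $e_1,\dots,e_4$. Let it be either abelian, or $\mathfrak h_3\oplus\mathbb R$ with $[e_1,e_2]=e_3$. Put $x=e^1+ie^2$ and $y=e^3+ie^4$. The *standard structure* of [2] is given by the $(1,0)$-forms $\varphi^2=\bar x$, $\varphi^3=i\bar y$ and by $\Omega_0=\varphi^{23}$. Thus $\omega_0=e^{14}+e^{23}$.

Say that $f$ has *type* $(A,B,C)\in\mathbb C^3$ if $f_1$ and $f_2$ kill $e_3,e_4$ and map $\langle e_1,e_2\rangle$ to $\langle e_3,e_4\rangle$ by

$$f_1:\ y=Ax+C\bar x,\qquad f_2:\ y=Bx-iC\bar x.$$

As in [2], write $S_{11}=\sum\alpha_je^j$, $S_{22}=\sum\beta_je^j$ and $S_{12}=\sum\gamma_je^j$. Put

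$$\alpha=\alpha_4-i\alpha_3,\qquad \beta=\beta_4-i\beta_3,\qquad \gamma=\gamma_4-i\gamma_3.$$

Define $n,q,t$ by the invertible substitution

$$\alpha=n+q+\bar t,\qquad \beta=n-q-\bar t,\qquad \gamma=i(q-\bar t).\tag{9}$$

**Theorem C** ([2, 5.12, 5.14, 5.17]). *Every nilpotent complex symplectic Lie algebra of real dimension eight is an oxidation of $\mathfrak h_3\oplus\mathbb R$ or $\mathbb R^4$ with its standard structure. Up to the choice of $v_1$, and for $\mathbb R^4$ up to an automorphism, the nilpotent oxidation data are exactly those in the table. In every row, $\tau$ and the $e^1,e^2$-components of $S$ are arbitrary.*

| $\mathfrak g_0$ | Case in [2] | Type of $f$ | Conditions on $S$ |
|---|---|---|---|
| $\mathfrak h_3\oplus\mathbb R$ | (i) | $(1,i,1)$ | $\beta=-\alpha$; $\alpha,\gamma$ real, not both zero |
| | (ii) | $(A,B,1)$ | $\alpha=\beta=\gamma=0$ |
| | (iii) | $(1,B,0)$, $B\notin\mathbb R$ | $\alpha=\beta=\gamma=0$ |
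| | (iv) | $(A,0,0)$, $A\bar A=1$ | $\alpha=\beta=\gamma=0$ |
| | (v) | $(0,0,0)$ | $\beta=-\alpha$; $\alpha,\gamma$ real |
| $\mathbb R^4$ | (i) | $(A,B,1)$, $A\ge0$ | the system (10) below, with $C=1$ |
| | (ii) | $(1,B,0)$, $B\notin\mathbb R\cup\{i\}$ | $\beta=i\bar B\alpha$, $\ 2\gamma=i(\alpha-\beta)$ |
| | (iii) | $(1,i,0)$ | $2\gamma=-i(\alpha-\beta)$ |
| | (iv) | $(1,0,0)$ | $\beta=0$, $\ 2\gamma=i\alpha$ |
| | (v) | $(0,0,0)$ | none |

*The system is*

$$4\bar Cn+(A+iB)t=0,\qquad (\bar A-i\bar B)n-(\bar A+i\bar B)q+2\bar C\bar n+2Ct=0.\tag{10}$$

*Proof.* **The reduction.** In (4), the algebra $L^\perp/L$ has $d\varphi^2=0$ and $d\varphi^3=h\varphi^{2\bar2}$. Replacing $(\varphi^2,\varphi^3)$ by $(c^{-1}\varphi^2,c\varphi^3)$ multiplies $h$ by $c|c|^2$. So we may take $h=0$ or $h=-\frac12$. These are the standard $\mathbb R^4$ and $\mathfrak h_3\oplus\mathbb R$.

Now take any nilpotent oxidation of either algebra, and apply Theorem A(b) to its line $L$. The line $W/L$ is central in $\mathfrak g_0$. For $\mathfrak h_3\oplus\mathbb R$ it must be $\langle e_3,e_4\rangle$. For $\mathbb R^4$ we arrange this by an automorphism in $\mathrm{SL}_2(\mathbb C)$. Section 3 then applies with $z_1=v_1$ and the standard $\varphi^2,\varphi^3$.

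**The dictionary.** Let $v\in V$ and $\zeta=\varphi^1(v)$. We have $\varphi^3(f(v)X)=-d\varphi^3(v,X)$ and $S(v,v)(X)=\operatorname{Re}\big(\zeta\,d\varphi^4(v,X)\big)$. So (4) gives

$$f(v):\ y=i(\bar\lambda\zeta-\bar\kappa\bar\zeta)x-i\bar\mu\bar\zeta\bar x,\qquad
S(v,v)=\operatorname{Re}\big(|\zeta|^2(n\varphi^3-u\varphi^2)+\zeta^2\theta\big).$$

Thus $f$ has type $(A,B,C)$, where

$$2\bar\kappa=iA-B,\qquad 2\bar\lambda=-iA-B,\qquad \bar\mu=iC.$$

The coefficients $n,q,t$ of (4) are those of (9). The unconstrained coefficients $u,p,s$ correspond bijectively to the $e^1,e^2$-components of $S$, and $r$ corresponds to $\tau$. By Theorem B, the only conditions are (5). The last two of them become (10).

**Normalizing $f$.** Replacing $v_1$ by $\zeta v_1$ multiplies $C$ by $\bar\zeta$. So we may take $C=1$ or $C=0$. If $C=0$, then $f$ is given by a real linear map $V\to\mathbb C$. If this map is bijective, choose $v_1$ so that $A=1$; then $B\notin\mathbb R$. If it has a kernel but is nonzero, choose $v_1$ so that $B=0$ and $|A|=1$. Otherwise $A=B=0$.

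On $\mathbb R^4$, the automorphism $(x,y)\mapsto(\bar\epsilon x,\epsilon y)$ with $|\epsilon|=1$ fixes $C$ and multiplies $A,B$ by $\epsilon^2$. So there we may also take $A\ge0$.

**The case $h=-\frac12$.** The first two relations in (5) say $n=0$ and $q=t$. Equivalently, $\beta=-\alpha$ and $\alpha,\gamma$ are real. The other two say $\bar\kappa t=(\lambda-\bar\mu)t=0$. So either $\alpha=\gamma=0$, or $A=\bar C$ and $B=i\bar C$. This gives the first five rows.

**The case $h=0$.** Only (10) remains. This gives (i) when $C=1$, and (v) when $f=0$. Otherwise $C=0$ and $A=1$, and (10) reads

$$(1+iB)t=0,\qquad n-q=i\bar B(n+q).$$

If $B=i$, this says $q=0$, which is (iii). If $B\ne i$, it says $t=0$ and $\beta=i\bar B\alpha$, which gives (ii) and (iv). ∎

In [2, 5.17(i)] the system (10) appears as a real $4\times6$ matrix, with $(A,B,C)=(a,b+ic,1)$. Let $R_1,\dots,R_4$ be its rows evaluated on $(\alpha_3,\alpha_4,\beta_3,\beta_4,\gamma_3,\gamma_4)$. Substituting (9) shows that twice the left sides of (10) are

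$$(R_1-R_4)-i(R_2+R_3)\quad\text{and}\quad(R_1+R_4)+i(R_2-R_3).$$

So the two systems agree.

## 5. The role of the dimension

In real dimension twelve, $J$ need not be nilpotent. Take $(1,0)$-forms $\xi_j,\eta_j$ for $j=1,2,3$ and put $\sigma=\operatorname{Im}\xi_3$. Omitting wedge signs, set

$$\begin{aligned}
d\xi_1&=0,& d\xi_2&=\sigma\xi_1,& d\xi_3&=\bar\xi_1\xi_2+\xi_1\bar\xi_2,\\
d\eta_3&=0,& d\eta_2&=-\bar\xi_1\eta_3,& d\eta_1&=\bar\xi_2\eta_3-\sigma\eta_2.
\end{aligned}$$

Since $d\xi_3$ is real, $d\sigma=0$. Direct substitution gives $d^2=0$ and $d\big(\sum\xi_j\eta_j\big)=0$. The equations are triangular in the order $\xi_1,\sigma,\eta_3,\xi_2,\eta_2,\operatorname{Re}\xi_3,\eta_1$. So this is a nilpotent complex symplectic Lie algebra.

The first row defines a quotient by a complex ideal. It is one of the known six-dimensional strongly non-nilpotent structures, recalled in [3, Section 3]. Its centre is the common kernel of $\xi_1,\xi_2,\sigma$, which has real dimension one. Nilpotency of $J$ passes to such quotients, so $J$ is not nilpotent.

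The twelve-dimensional algebra itself does have a central line. Whether Theorem A(a) holds in higher dimensions is the second question of [2, Remark 5.13], and it is not settled here.
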